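\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ddc}{dd^c}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title[Lelong numbers without density currents]{Lelong numbers of non-pluripolar products\\ without density currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using density currents, Nguyen, Su and Vu showed that Lelong numbers force a relative non-pluripolar product to lose mass. They deduced that $\langle\alpha^{n-1}\rangle$ has zero Lelong numbers when $\alpha$ is a big class on a projective $n$-fold. We give short proofs of both theorems. The first comes down to an integration by parts. The second follows from a volume estimate on the blow-up of a point, which we prove directly. Neither proof uses density currents or a formula for the derivative of the volume.
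\end{abstract}

\maketitle

\section{Introduction}

The positive product $\langle\alpha^{n-1}\rangle$ of a big class $\alpha$ is at the center of the duality between pseudoeffective and movable classes conjectured by Boucksom, Demailly, P\u{a}un and Peternell \cite{BDPP}. It enters through the formula
\begin{equation}\label{eq-derivative}
\frac{d}{dt}\bigg|_{t=0}\vol(\alpha+t\gamma)=n\langle\alpha^{n-1}\rangle\smile\gamma,
\end{equation}
proved for divisor classes in \cite{BFJ}, for all classes on projective manifolds by Witt Nystr\"om \cite{WN19}, and recently on compact K\"ahler manifolds by Tosatti \cite{Tos}. In the direction of a divisor, the same derivative is also given by a restricted volume \cite{WN21,Vu23}. The comparison of these two expressions led Nguyen, Su and Vu \cite{NSV} to two theorems on Lelong numbers of non-pluripolar products. The purpose of this note is to prove them more simply.

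Throughout, $X$ is a connected compact K\"ahler manifold of dimension $n\ge2$, and we identify $H^{n,n}(X,\R)$ with $\R$. We write $\{S\}$ for the class of a closed positive current $S$ and $\nu(S,x)$ for its Lelong number at $x$. The non-pluripolar product of \cite{BEGZ} and its version $\langle\,\cdots\,\dot\wedge\,T\rangle$ relative to a current $T$, due to Vu \cite{Vu21}, are recalled in Section~\ref{sec-loss}. The first result is \cite[Theorem 1.1]{NSV}, stated in the quantitative form that can be read off from the proof given there.

\begin{theorem}\label{thm-mass}
For closed positive $(1,1)$-currents $T_1,\ldots,T_{n-1},T$ on $X$, the current $R:=\langle T_1\wedge\cdots\wedge T_{n-1}\rangle$ satisfies
\begin{equation}\label{eq-main}
\int_X\langle T_1\wedge\cdots\wedge T_{n-1}\ \dot\wedge\ T\rangle+\sum_{x\in X}\nu(R,x)\,\nu(T,x)\le\{R\}\smile\{T\}.
\end{equation}
In particular, the relative product has mass at most $\{R\}\smile\{T\}$, and in case of equality $\nu(R,x)\,\nu(T,x)=0$ for all $x\in X$.
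\end{theorem}

The original proof compares the relative product with a tangent current to $R\otimes T$ along the diagonal of $X\times X$, in the sense of Dinh and Sibony \cite{DS}. It needs the blow-up of the diagonal, a uniform quasi-continuity theorem, a bound on the horizontal dimension of tangent currents, and the estimate of their Lelong numbers from \cite{SV}.

We work on $X$ and regard the loss of mass as a function $\delta(T)$ of $T$ alone. This function is additive and vanishes on smooth forms, so the class of $T$ may be assumed K\"ahler. An integration by parts shows that $\delta$ is upper semicontinuous along decreasing sequences of potentials. Approximating $T$ by smooth forms then gives $\delta\ge0$, and approximating it by currents with logarithmic poles gives \eqref{eq-main}.

For a big class $\alpha$, the number $\nu(\langle\alpha^{n-1}\rangle,x)$ is defined in \cite{NSV} as $\nu(\langle T_{\min}^{n-1}\rangle,x)$, where $T_{\min}\in\alpha$ has minimal singularities. The second result is \cite[Theorem 1.2]{NSV}. Our proof applies to each choice of $T_{\min}$.

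\begin{theorem}\label{thm-proj}
If $X$ is projective and $\alpha\in H^{1,1}(X,\R)$ is big, then $\nu(\langle\alpha^{n-1}\rangle,x)=0$ at all points $x$ of $X$.
\end{theorem}

In \cite{NSV}, this is deduced from Theorem~\ref{thm-mass} and both derivative formulas. We use none of these three results. After blowing up $x$, the Lelong number becomes an intersection number with the exceptional divisor $E$, and it vanishes because adding $E$ does not increase the volume. This link between volumes and the vanishing of such intersection numbers is known from \cite{BFJ}; see also \cite[Corollary 1.3]{Tos}. Here it requires only one inequality of Morse type, Proposition~\ref{prop-morse}. We prove that inequality in full by Witt Nystr\"om's method \cite{WN19}, which becomes very short when combined with the formula of Di Nezza and Trapani \cite{DT} for Monge--Amp\`ere measures on contact sets.

Apart from this formula, which is used only for Theorem~\ref{thm-proj}, we quote only classical facts on quasi-psh functions and basic properties of non-pluripolar products. They are all stated below.

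\section{Preliminaries on products of currents}\label{sec-prelim}

We normalize $\ddc=\frac{i}{\pi}\partial\bar\partial$ and write $\omega_v:=\omega+\ddc v$. Let $S$ be a closed positive current on $X$. A quasi-psh function $v$ is called \emph{$S$-integrable} if it is integrable for the trace measure of $S$. One then sets $\ddc v\wedge S:=\ddc(vS)$, and $\omega_v\wedge S$ is closed and positive when $v$ is $\omega$-psh. Iterated products are computed from right to left, and are extended by linearity to differences of closed positive currents. We use two classical facts.

\begin{itemize}
\item[(A)] If $\omega$ is K\"ahler, every $\omega$-psh function is the limit of a decreasing sequence of smooth $\omega$-psh functions (\cite{Dem92}, \cite[Theorem 1]{BK}).
\item[(B)] If $v$ is $S$-integrable and $B$ is a closed positive $(1,1)$-current with bounded potentials, then $v$ is $(B\wedge S)$-integrable (the Chern--Levine--Nirenberg inequality, \cite[Proposition 3.1]{GZ}).
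\end{itemize}

Let $F\subset X$ be finite and let $c_x>0$ for $x\in F$. Choose coordinates $z_x$ centered at $x$ and cut-off functions $\xi_x$ with small disjoint supports, equal to $1$ near $x$. The function
\begin{equation}\label{eq-g}
g:=\sum_{x\in F}c_x\,\xi_x\log|z_x|
\end{equation}
is quasi-psh, and smooth outside $F$. It is $S$-integrable whenever $S$ has bidimension $(p,p)$ with $p\ge1$, since the mass of $S$ on a ball of radius $r$ is $O(r^{2p})$. For $p=1$, the measure $\ddc g\wedge S$ has mass $c_x\nu(S,x)$ at $x\in F$ (\cite[Chapter III, \S5]{Dem}). Its total mass is zero, so
\begin{equation}\label{eq-residue}
\int_{X\setminus F}\ddc g\wedge S=-\sum_{x\in F}c_x\,\nu(S,x).
\end{equation}

The next lemma is of a standard type. We include a proof because $v$ is unbounded.

\begin{lemma}\label{lem-ibp}
Let $S=\bigwedge_{j=1}^{n-1}(\theta_j+\ddc w_j)$, where the $\theta_j$ are smooth closed real $(1,1)$-forms and the $w_j$ are bounded quasi-psh functions. If $\chi$ and $v$ are quasi-psh and $\chi$ is bounded, then
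\[
\int_X\chi\,S\wedge\ddc v=\int_X v\,\ddc\chi\wedge S.
\]
\end{lemma}

\begin{proof}
The right-hand side converges absolutely by (B). We argue by induction on the number $q$ of functions $w_j$ which are not smooth.

Suppose first that $\chi$ is smooth. For $q=0$, the formula is the definition of $\ddc v$. For $q>0$, since smooth factors commute with the others, we can write $S=(\theta_1+\ddc w_1)\wedge S'$ with $w_1$ not smooth. The induction hypothesis covers the term $\theta_1\wedge S'$. Applied to $w_1$ and $\ddc\chi\wedge S'$ in place of $\chi$ and $S$, it also gives
\[
\int_X\chi\,\ddc w_1\wedge S'\wedge\ddc v=\int_X w_1\,\ddc\chi\wedge S'\wedge\ddc v=\int_X v\,\ddc\chi\wedge\ddc w_1\wedge S'.
\]
Thus the formula holds for smooth $\chi$. In other words, $S\wedge\ddc v=\ddc v\wedge S$.

Now let $\chi$ be arbitrary. Each factor of $S$ is the difference of a positive current and a K\"ahler form, so we may assume that all factors are positive, without increasing $q$. Choose a K\"ahler form $\omega$ such that $\chi$ and $v$ are $\omega$-psh. Let $(\varphi,\psi)$ be either $(\chi,v)$ or $(v,\chi)$, and let $\varphi_i$ be smooth $\omega$-psh functions decreasing to $\varphi$. Since $\varphi_iS\to\varphi S$, the positive measures $\omega_{\varphi_i}\wedge S$ converge weakly to $\omega_\varphi\wedge S$. Dominated convergence and the upper semicontinuity of $\psi$ give
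\[
\int_X\varphi\,\ddc\psi\wedge S=\lim_i\int_X\varphi_i\,\ddc\psi\wedge S=\lim_i\int_X\psi\,\ddc\varphi_i\wedge S\le\int_X\psi\,\ddc\varphi\wedge S.
\]
The two choices of $(\varphi,\psi)$ yield opposite inequalities, hence the formula.
\end{proof}

\section{Loss of mass of relative non-pluripolar products}\label{sec-loss}

Fix closed positive $(1,1)$-currents $T_j=\theta_j+\ddc u_j$ for $1\le j\le n-1$, with $\theta_j$ smooth and $u_j\le0$. Put
\[
O_k:=\bigcap_{j=1}^{n-1}\{u_j>-k\},\qquad S_k:=\bigwedge_{j=1}^{n-1}\big(\theta_j+\ddc\max\{u_j,-k\}\big).
\]
Let $T$ be a closed positive $(1,1)$-current. By their construction (\cite[Section 1]{BEGZ}, \cite[Theorem 2.9 and Section 3]{Vu21}), the products
\[
R:=\langle T_1\wedge\cdots\wedge T_{n-1}\rangle,\qquad\mu_T:=\langle T_1\wedge\cdots\wedge T_{n-1}\ \dot\wedge\ T\rangle
\]
are the closed positive current and the finite positive measure which have no mass outside $\bigcup_kO_k$ and satisfy
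\begin{equation}\label{eq-def}
\one_{O_k}R=\one_{O_k}S_k,\qquad\one_{O_k}\mu_T=\one_{O_k}\,(S_k\wedge T)\qquad\text{for all }k\ge1.
\end{equation}
We define the \emph{loss of mass} of $T$ by
\[
\delta(T):=\{R\}\smile\{T\}-\mu_T(X).
\]

\begin{lemma}\label{lem-delta}
We have $\delta(T+T')=\delta(T)+\delta(T')$, and $\delta(T)=0$ if $T$ is smooth. If $\omega$ is a K\"ahler form and the function $g$ in \eqref{eq-g} is $\omega$-psh, then
\[
\delta(\omega_g)=\sum_{x\in F}c_x\,\nu(R,x).
\]
\end{lemma}

\begin{proof}
By \eqref{eq-def}, the measure $\mu_T$ is additive in $T$ and equals $R\wedge T$ on any open set where $T$ is smooth. This gives the first two assertions.

Now take $T=\omega_g$. Since $n\ge2$, the function $g$ is $T$-integrable. By (B), it is integrable for each $S_k\wedge T$. As $g=-\infty$ on $F$, it follows that $\mu_T(F)=0$. The measure $R\wedge\omega$ does not charge $F$ either, so \eqref{eq-residue} gives
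\[
\mu_T(X)=\int_{X\setminus F}R\wedge(\omega+\ddc g)=\{R\}\smile\{\omega\}-\sum_{x\in F}c_x\,\nu(R,x).\qedhere
\]
\end{proof}

The next proposition is the main step. It is analogous to the semicontinuity of non-pluripolar products in \cite[Theorem 2.3]{DDL}, except that here the current which varies is $T$. The cut-off functions in the proof are those used in \cite{Vu21b} and \cite{NSV}.

\begin{proposition}\label{prop-usc}
Let $\omega$ be a K\"ahler form, and let $v_\ell$ be $\omega$-psh functions decreasing to an $\omega$-psh function $v$. Then
\[
\delta(\omega_v)\ge\limsup_{\ell\to\infty}\delta(\omega_{v_\ell}).
\]
\end{proposition}

\begin{proof}
The function
\[
\chi_k:=\max\Big\{1+\frac{u_1+\cdots+u_{n-1}}{k},\,0\Big\}
\]
is quasi-psh, takes values in $[0,1]$, and vanishes outside $O_k$. By \eqref{eq-def} and Lemma~\ref{lem-ibp}, every $\omega$-psh function $w$ satisfies
\[
\int_X\chi_k\,d\mu_{\omega_w}=\int_X\chi_k\,S_k\wedge\omega+\int_X w\,\ddc\chi_k\wedge S_k.
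\]
The signed measure $\ddc\chi_k\wedge S_k$ does not depend on $w$, and $v$ is integrable for it by (B). For fixed $k$, dominated convergence therefore gives
\[
\int_X\chi_k\,d\mu_{\omega_v}=\lim_{\ell\to\infty}\int_X\chi_k\,d\mu_{\omega_{v_\ell}}\le\liminf_{\ell\to\infty}\mu_{\omega_{v_\ell}}(X).
\]
As $k\to\infty$, the functions $\chi_k$ increase to $1$ on $\bigcup_kO_k$, so the left-hand side tends to $\mu_{\omega_v}(X)$. Since $\omega_v$ and $\omega_{v_\ell}$ are cohomologous, the result follows.
\end{proof}

\section{Comparison of volumes}\label{sec-vol}

This section is needed only for Theorem~\ref{thm-proj}. Let $\beta$ be a big class on a compact K\"ahler manifold $Y$ of dimension $n$. The class $\langle\beta^p\rangle$ is that of $\langle Q^p\rangle$ for any $Q\in\beta$ with minimal singularities, and $\vol(\beta)=\langle\beta^n\rangle$. We use the following facts from \cite[Section 1]{BEGZ}.

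\begin{itemize}
\item[(C)] Non-pluripolar products are local and multilinear, and put no mass on proper analytic subsets. Every closed positive current $Q\in\beta$ satisfies $\int_Y\langle Q^n\rangle\le\vol(\beta)$.
\item[(D)] The map $\beta\mapsto\langle\beta^p\rangle$ is continuous on the big cone. Pull-back by a blow-up preserves bigness and minimal singularities.
\end{itemize}

For a smooth form $\theta\in\beta$, let $V_\theta$ be the largest nonpositive $\theta$-psh function. The current $Q_\theta:=\theta+\ddc V_\theta$ has minimal singularities. The form $\theta$ is semipositive at each point $y$ of the contact set $K_\theta:=\{V_\theta=0\}$. Indeed, a local potential $\rho$ of $\theta$ lies above the psh function $\rho+V_\theta$ and agrees with it at $y$, so $\rho$ satisfies the sub-mean value inequality on small discs centered at $y$.

The formula of Di Nezza and Trapani \cite[Theorem 3.2 and Corollary 3.4(i)]{DT}, applied with the zero obstacle, says that for every K\"ahler form $\eta$,
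\[
\langle Q_\theta^n\rangle=\one_{K_\theta}\theta^n,\qquad\one_{K_\theta}\langle Q_\theta^{n-1}\rangle\wedge\eta=\one_{K_\theta}\theta^{n-1}\wedge\eta.
\]
Consequently,
\begin{equation}\label{eq-contact}
\int_{K_\theta}\theta^n=\vol(\beta),\qquad\int_{K_\theta}\theta^{n-1}\wedge\eta\le\langle\beta^{n-1}\rangle\smile\{\eta\}.
\end{equation}

The following inequality is not new: it is a form of the Morse inequality of \cite{WN19}. The idea of taking envelopes while a K\"ahler form concentrates on a divisor comes from that paper. The pointwise estimate \eqref{eq-pointwise} is of the kind used in \cite[\S12]{Dem96}.

\begin{proposition}\label{prop-morse}
Let $D$ be an effective ample divisor on $Y$ and let $\gamma=t\{D\}$ with $t>0$. For every big class $\beta$,
\[
\vol(\beta+\gamma)\le\vol(\beta)+n\,\langle(\beta+\gamma)^{n-1}\rangle\smile\gamma.
\]
\end{proposition}

\begin{proof}
Fix a smooth form $\theta\in\beta$ and a K\"ahler form $\eta\in\gamma$. Write $t[D]=\eta+\ddc s$, where $s=t\log|\sigma|$ for a section $\sigma$ defining $D$ and a suitable smooth metric. The smooth functions $s_\ell:=\frac t2\log(|\sigma|^2+1/\ell)$ decrease to $s$, and
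\[
\eta_\ell:=\eta+\ddc s_\ell\ge\frac{\eta}{1+\ell|\sigma|^2}>0.
\]
Put $\theta_\ell:=\theta+\eta_\ell\in\beta+\gamma$ and $K_\ell:=K_{\theta_\ell}$. Let $m$ be the finite positive measure $\one_{\{\theta\ge0\}}\theta^n$.

At a point of $K_\ell$, let $\lambda_1,\ldots,\lambda_n\ge0$ be the eigenvalues of $\theta_\ell$ with respect to $\eta_\ell$. Those of $\theta$ are the $\lambda_i-1$. Replacing the factors $\lambda_i$ by $\max\{\lambda_i-1,0\}$ one at a time, we get
\begin{equation}\label{eq-pointwise}
\prod_i\lambda_i\le\prod_i\max\{\lambda_i-1,0\}+\sum_i\prod_{j\ne i}\lambda_j.
\end{equation}
This means that $\theta_\ell^n\le m+n\,\theta_\ell^{n-1}\wedge\eta_\ell$ on $K_\ell$. Integrating over $K_\ell$ and using \eqref{eq-contact}, we obtain
\begin{equation}\label{eq-ell}
\vol(\beta+\gamma)\le m(K_\ell)+n\,\langle(\beta+\gamma)^{n-1}\rangle\smile\gamma.
\end{equation}

It remains to bound $m(K_\ell)$. The function $\varphi_\ell:=V_{\theta_\ell}+s_\ell$ is the largest $(\theta+\eta)$-psh function below $s_\ell$. Hence $\varphi_\ell$ decreases to a $(\theta+\eta)$-psh function $\varphi$ with $V_\theta+s\le\varphi\le s$. On $Y\setminus D$ we have $\ddc s=-\eta$, so $\varphi-s$ is $\theta$-psh there. Being nonpositive, it extends to a nonpositive $\theta$-psh function on $Y$. Thus $\varphi-s\le V_\theta$ on $Y\setminus D$.

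If $y\notin D$ belongs to infinitely many $K_\ell$, then $\varphi(y)=s(y)$, and so $y\in K_\theta$. Fatou's lemma and \eqref{eq-contact} now give
\[
\limsup_{\ell\to\infty}m(K_\ell)\le m(K_\theta\cup D)=\int_{K_\theta}\theta^n=\vol(\beta).
\]
We conclude by letting $\ell\to\infty$ in \eqref{eq-ell}.
\end{proof}

\section{Proof of main results}

The truncation $\max\{v,g-\ell\}$ in the next proof is borrowed from Demailly's comparison theorem for Lelong numbers \cite[Chapter III, \S7]{Dem}.

\begin{proof}[Proof of Theorem~\ref{thm-mass}]
Adding a K\"ahler form to $T$ changes neither its Lelong numbers nor, by Lemma~\ref{lem-delta}, the number $\delta(T)$. We may thus assume that $T=\omega_v$, where $\omega$ is a K\"ahler form as large as we wish. By (A), $v$ is a decreasing limit of smooth $\omega$-psh functions. Since $\delta$ vanishes on smooth forms, Proposition~\ref{prop-usc} shows that
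\begin{equation}\label{eq-positive}
\delta(T)\ge0\quad\text{for every closed positive $(1,1)$-current }T.
\end{equation}

Let $F$ be a finite set of points where $\nu(T,x)>0$. Choose $0<c_x<\nu(T,x)$ for $x\in F$, and define $g$ by \eqref{eq-g}. We may assume that $g$ is $\omega$-psh. The $\omega$-psh functions $v_\ell:=\max\{v,g-\ell\}$ decrease to $v$, and
\[
v_\ell=g+b_\ell,\qquad b_\ell:=\max\{v-g,-\ell\}.
\]
Near $x\in F$ we have $v\le\nu(T,x)\log|z_x|+O(1)$, so $v-g$ tends to $-\infty$ at $x$. Hence $b_\ell$, extended by $-\ell$ on $F$, is constant near $F$. As $g$ is smooth elsewhere, $b_\ell$ is quasi-psh on $X$. Choose a K\"ahler form $\omega'$, depending on $\ell$, such that $b_\ell$ is $\omega'$-psh. By Lemma~\ref{lem-delta} and \eqref{eq-positive},
\[
\delta(\omega_{v_\ell})=\delta(\omega_{v_\ell}+\omega')=\delta(\omega_g)+\delta(\omega'+\ddc b_\ell)\ge\sum_{x\in F}c_x\,\nu(R,x).
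\]
Proposition~\ref{prop-usc} gives the same lower bound for $\delta(T)$. Letting $c_x\to\nu(T,x)$ and taking the supremum over $F$, we get \eqref{eq-main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-proj}]
Let $T_{\min}\in\alpha$ have minimal singularities and put $R:=\langle T_{\min}^{n-1}\rangle$. Let $\pi:Y\to X$ be the blow-up at $x$, with exceptional divisor $E$, and put $\widehat\alpha:=\pi^*\alpha$. By (C) and (D), the current $\widehat R:=\langle(\pi^*T_{\min})^{n-1}\rangle$ represents $\langle\widehat\alpha^{n-1}\rangle$, has no mass on $E$, and coincides with $R$ on $Y\setminus E\simeq X\setminus\{x\}$.

Take $g$ as in \eqref{eq-g} with $F=\{x\}$ and $c_x=1$. By the Poincar\'e--Lelong formula, $[E]-\ddc(g\circ\pi)$ is a smooth form in the class $\{E\}$. Integrating it against $\widehat R$ and using \eqref{eq-residue}, we recover Siu's description of the Lelong number \cite{Siu}:
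\begin{equation}\label{eq-siu}
\langle\widehat\alpha^{n-1}\rangle\smile\{E\}=-\int_{X\setminus\{x\}}\ddc g\wedge R=\nu(R,x).
\end{equation}

Let $t>0$. If $Q$ is a closed positive current in $\widehat\alpha+t\{E\}$, then $\pi_*Q$ is a closed positive current in $\alpha$ which coincides with $Q$ outside $E$. By (C),
\begin{equation}\label{eq-exceptional}
\vol(\widehat\alpha+t\{E\})\le\vol(\alpha).
\end{equation}

Since $X$ is projective, it carries an ample divisor $H$ such that $\pi^*H-E$ is very ample. Choose $D\in|\pi^*H-E|$ and a K\"ahler form $\omega\in\{H\}$, and put $h:=\pi^*\{H\}=\{D\}+\{E\}$. Expanding $\langle(\pi^*T_{\min}+t\pi^*\omega)^n\rangle$ and keeping the first two terms, we get from (C)
\[
\vol(\widehat\alpha+th)\ge\vol(\alpha)+nt\,\langle\widehat\alpha^{n-1}\rangle\smile h.
\]
On the other hand, Proposition~\ref{prop-morse} with $\beta=\widehat\alpha+t\{E\}$ and $\gamma=t\{D\}$, together with \eqref{eq-exceptional}, gives
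\[
\vol(\widehat\alpha+th)\le\vol(\alpha)+nt\,\langle(\widehat\alpha+th)^{n-1}\rangle\smile(h-\{E\}).
\]
We compare the two bounds, divide by $nt$, and let $t\to0$ using (D). The result is $\langle\widehat\alpha^{n-1}\rangle\smile\{E\}\le0$. By \eqref{eq-siu}, $\nu(R,x)=0$.
\end{proof}

\begin{remark}
Let $\alpha$ be big and let $D$ be an effective real divisor on a compact K\"ahler manifold. By \cite[Lemma 4.5 and Proposition 4.6]{Vu23}, the numerical restricted volume of $\alpha$ along $D$ is the mass of $\langle T_{\min}^{n-1}\ \dot\wedge\ [D]\rangle$. If it equals $\langle\alpha^{n-1}\rangle\smile\{D\}$, then Theorem~\ref{thm-mass} with $T=[D]$ shows that $\nu(\langle\alpha^{n-1}\rangle,x)=0$ on the support of $D$, as in \cite[Corollary 5.1]{NSV}.
\end{remark}

\begin{remark}
The relations \eqref{eq-siu} and \eqref{eq-exceptional} do not use projectivity, and $\vol(\widehat\alpha)=\vol(\alpha)$. If one quotes Tosatti's theorem \cite[Corollary 1.2]{Tos} that \eqref{eq-derivative} holds on $Y$, they give
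\[
n\,\nu(R,x)=\frac{d}{dt}\bigg|_{t=0}\vol(\widehat\alpha+t\{E\})\le0
\]
on any compact K\"ahler manifold. This is \cite[Conjecture 1.3]{NSV}, which also follows by combining \cite{Tos} with \cite[Theorem 5.2]{NSV}.
\end{remark}

\end{document}
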